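\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\em Proof:}}{\hfill $\square$ \medskip}

\title{Single-Machine Scheduling with Adversarial Job Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A set of jobs on one machine is scheduled with minimum total weighted completion time by sorting it according to Smith's rule. The rule does not say which jobs to take when exactly $k$ out of $n$ must be run. In the adversarial bilevel problem of T'kindt, Della Croce and Agnetis, a leader picks the $k$ jobs so that their best schedule is as expensive as possible. This problem has been known to be solvable in pseudo-polynomial time, and its complexity has remained open.

We solve it in strongly polynomial time, with $O(n^3k^3)$ arithmetic operations. We also solve the opposite problem, of picking the $k$ jobs whose best schedule is cheapest, with $O(n^2k^2)$ operations. As a consequence, scheduling with rejection, which is NP-hard in general, is polynomial whenever no job exceeds another in processing time, weight and rejection penalty all at once.

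Both algorithms are dynamic programs over envelopes of lines, and the work lies in keeping the envelopes small. For the adversary, we show that an optimal selection obeys a threshold rule taken from a short list, and that under any such rule at most one line of each envelope has two continuations.
\end{abstract}

\section{Introduction}

Total weighted completion time on one machine is among the oldest objectives in scheduling. Each job $j$ has a processing time $p_j$ and a weight $w_j$, and the cost of a schedule is $\sum_j w_jC_j$, where $C_j$ is the time at which $j$ finishes. Smith~\cite{Smith} showed that it is optimal to run the jobs in non-increasing order of $w_j/p_j$. Often, however, there are $n$ candidate jobs and only $k$ of them will be run. The order is then still given by Smith's rule, and the difficulty moves to the choice of the set. There are two natural questions:
\begin{itemize}
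\item Which $k$ jobs have the {\em most expensive} optimal schedule? This is the worst load that a scheduler can face if it is committed to serving any $k$ of the candidates.
\item Which $k$ jobs have the {\em cheapest} optimal schedule? This is the choice of a scheduler that may discard $n-k$ outliers.
\end{itemize}

The first question was posed by T'kindt, Della Croce and Agnetis~\cite{TDA} as a bilevel problem, which they write as $1|ADV\text{-}n|\sum w_j^FC_j^F$. They studied adversarial job selection for four classical criteria. For total weighted completion time they obtained a pseudo-polynomial algorithm, which leaves open whether the problem is polynomial or weakly NP-hard. Hardness might be expected: the problem is to maximize a convex quadratic function of binary variables, and closely related problems encode {\sc Partition}~\cite{BB,Engels}.

In this paper we answer both questions with strongly polynomial algorithms. We now describe the results and the ideas behind them.

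\paragraph{Selections as Lines}
Consider the jobs in Smith's order, and suppose that we have chosen a set $A$ from the first $j$ of them. Every job chosen later is delayed by the total length of $A$. So the contribution of $A$ to the final cost is a linear function of the total weight $y$ still to be chosen. Among sets of the same size, only those on the envelope of these lines can be part of an optimum. This gives a correct dynamic program, but no useful time bound. A line may be continued both with and without the next job, so the number of lines could double at each step.

\paragraph{The Most Expensive Selection}
Our main result is an $O(n^3k^3)$ algorithm for the adversary. An optimal set gives each job a {\em score}, roughly its marginal cost, and consists of the jobs whose scores exceed some threshold. The score of the next job is an increasing function of the slope of the current line and of $y$. Slope and $y$ increase together along an upper envelope. Hence, once the threshold is fixed, the lines that take the next job are separated from those that skip it, with at most one line doing both. The number of lines then grows additively.

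The obstacle is that the threshold depends on the optimum, and the scores on its two sides can be arbitrarily close. We show that this happens only for jobs whose ratio $w_j/p_j$ is near that of a single pivot job. For those jobs, the error made in estimating a score difference shrinks as fast as the difference itself. As a result, $O(nk^2)$ guesses are enough, whatever the magnitudes of the data.

\paragraph{The Cheapest Selection}
For minimization the slope falls as $y$ grows, and the argument above does not apply. Here we show that the optimal set can only move toward the front of Smith's order as $y$ grows. This bounds each envelope by $O(nk)$ lines and gives an $O(n^2k^2)$ algorithm. Both algorithms allow an additive cost per job, subject to a monotonicity condition. In this way they also cover a large class of instances of scheduling with rejection.

\subsection{Related Work}
The closest work is~\cite{TDA}. Other bilevel scheduling problems are treated by Kis and Kov\'acs~\cite{KK} and by Schau et al.~\cite{Schau}, who also review the area. On the minimization side, Engels et al.~\cite{Engels} showed that weighted completion time plus arbitrary rejection penalties is weakly NP-hard. They gave pseudo-polynomial algorithms, which become polynomial when all weights or all processing times are equal. Mnich and Wiese~\cite{MW} added a bound on the number of rejected jobs, and gave fixed-parameter algorithms and W[1]-hardness. Gupta et al.~\cite{GKKS} gave approximation algorithms for scheduling with outliers in more general machine models. We are not aware of an earlier polynomial algorithm for either selection problem with unrestricted weights and processing times.

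Several of our tools are known. The convex quadratic form of the objective is used by Skutella~\cite{Skutella}. Linearizing at the optimum is standard in convex maximization, where it yields polynomial algorithms for problems of fixed rank~\cite{OR}; our quadratic form can have rank $n$. Dynamic programming over lists of undominated states goes back to Nemhauser and Ullmann~\cite{NU}. Keeping only an envelope does not by itself make such lists short, as parametric shortest paths show~\cite{Carstensen}. Aggarwal et al.~\cite{AFMP} select $k$ ads by means of an index order, a dominance relation in two coordinates, and a table indexed by item and count. We use the same three devices, but in their problem one number per table entry suffices and optimal sets are nested. Finally, Theorem~\ref{thm:chain} is a monotonicity argument in the style of Topkis~\cite{Topkis}. It uncrosses two sets by taking coordinatewise minima and maxima of their indices, as Emmerich~\cite{Emmerich} does to minimize Riesz energy on a line. His argument would apply to our minimization problem if no job were both longer and heavier than another. In general our objective is not submodular under these operations, and we must restrict them to optimal sets.

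\subsection{Outline}
Section~\ref{sec:model} defines the problems. Section~\ref{sec:props} proves the structural properties: the threshold description of a most expensive selection, and the monotonicity of cheapest selections. Section~\ref{sec:alg} turns them into algorithms, and Section~\ref{sec:concl} lists open questions.

\section{Job Selection Model}
\label{sec:model}

There are $n$ jobs $[n]=\{1,\dots,n\}$. Job $j$ has a rational processing time $p_j>0$, a rational weight $w_j>0$, and a rational {\em surcharge} $b_j$ of either sign. The two questions of the introduction have $b_j=0$ for all $j$. We write $r_j=w_j/p_j$, and number the jobs so that $r_1\ge r_2\ge\dots\ge r_n$. For a set $A$ we write $p(A)$, $w(A)$ and $b(A)$ for the corresponding sums.

Define the symmetric function
$$
K(i,j)=\min\{p_iw_j,\;p_jw_i\}.
$$
For $i\le j$ we have $K(i,j)=p_iw_j$. By Smith's rule, the optimal weighted completion time of a set $S$, plus its surcharges, is
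$$
F(S)=\sum_{i,j\in S,\ i\le j}K(i,j)+b(S).
$$
Given an integer $k$ with $0<k<n$, a {\em selection} is a set of $k$ jobs. We seek a {\em maximum} and a {\em minimum} selection with respect to $F$. If every job in $A$ precedes every job in $B$, then
\begin{equation}
\label{eq:split}
F(A\cup B)=F(A)+p(A)\,w(B)+F(B).
\end{equation}

We say that $i$ {\em dominates} $j$ if $p_i>p_j$ and $w_i>w_j$. Two jobs are {\em incomparable} if neither dominates the other. Throughout the paper we assume that the surcharges are {\em consistent}:
$$
\text{if $i$ dominates $j$, then } b_i\ge b_j .
$$
This holds trivially when there are no surcharges.

Running times count arithmetic operations and comparisons, after the initial sort. Every number we compute has size polynomial in the size of the input, so the algorithms are strongly polynomial.

\section{Properties of Optimal Selections}
\label{sec:props}

It is tempting to build an optimal selection by adding one job at a time. This fails for both problems, already at the second job.

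\begin{example}
Take the following four jobs, without surcharges.
\begin{center}
\begin{tabular}{rrrr}
Job & $p_j$ & $w_j$ & $F(\{j\})$\\ \hline
1 & 1 & 10 & 10\\
2 & 3 & 3 & 9\\
3 & 3 & 3 & 9\\
4 & 10 & 1 & 10
\end{tabular}
\end{center}
We have $F(\{1,4\})=21$ and $F(\{2,3\})=27$, and every other pair costs $22$. The most expensive single jobs are $1$ and $4$, but the most expensive pair is $\{2,3\}$. The cheapest single jobs are $2$ and $3$, but the cheapest pair is $\{1,4\}$.
\end{example}

\subsection{Job Dominance}

We will use two elementary facts. First, if $i$ dominates $j$, then
\begin{equation}
\label{eq:dom}
K(l,i)>K(l,j)\ \text{ for every job } l,\qquad K(i,i)>K(j,j),\qquad b_i\ge b_j .
\end{equation}
Second, for $i<j$,
\begin{equation}
\label{eq:inc}
p_i\le p_j\ \text{ unless $i$ dominates $j$},\qquad w_i\ge w_j\ \text{ unless $j$ dominates $i$}.
\end{equation}
Indeed, since $r_i\ge r_j$, the inequality $p_i>p_j$ implies $w_i>w_j$, and $w_j>w_i$ implies $p_j>p_i$. So of two incomparable jobs, the earlier is no longer and no lighter than the later.

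\subsection{The Score Gap in a Maximum Selection}

In this subsection and the next, we fix a maximum selection $S$. Jobs with identical data $(p_j,w_j,b_j)$ are interchangeable, so we may assume that from each group of identical jobs, $S$ contains those with the smallest indices. The {\em score} of a job $j\in[n]$ is
$$
g(j)=\sum_{i\in S}K(i,j)+\tfrac12p_jw_j+b_j .
$$
The {\em pivot} $a$ is the job of highest score outside $S$, with ties broken in favor of the smallest index. Let
$$
d(j)=K(j,j)+K(a,a)-2K(j,a).
$$
We call $j$ {\em near} if $r_a/2<r_j<2r_a$, and {\em far} otherwise. The near jobs form an interval of $[n]$ that contains $a$.

\begin{theorem}
\label{thm:gap}
Every job $j$ has $d(j)\ge0$, and the following hold.
\begin{enumerate}
\item[(i)] If $j\in S$, then $g(j)\ge g(a)+d(j)/2$. If $j\notin S$, then $g(j)\le g(a)$.
\item[(ii)] If $j$ dominates $a$, then $j\in S$. If $a$ dominates $j$, then $j\notin S$.
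\item[(iii)] If $j$ is far, then $d(j)\ge p_aw_a/2$.
\item[(iv)] If $j$ is near and incomparable with $a$, then
$d(j)\ge\frac12\bigl(w_a|p_j-p_a|+p_a|w_j-w_a|\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $j\ge a$ we have $K(j,a)=p_aw_j$, and expanding shows that
\begin{equation}
\label{eq:dright}
d(j)=w_j(p_j-p_a)+p_a(w_a-w_j)=p_aw_a\Bigl(1-\frac{r_j}{r_a}\Bigr)+r_j(p_j-p_a)^2 .
\end{equation}
For $j\le a$ we have $K(j,a)=p_jw_a$, and
\begin{equation}
\label{eq:dleft}
d(j)=w_a(p_a-p_j)+p_j(w_j-w_a)=p_aw_a\Bigl(1-\frac{r_a}{r_j}\Bigr)+\frac{(w_j-w_a)^2}{r_j}.
\end{equation}
The right-hand expressions give $d(j)\ge0$ and part (iii).

For (iv), suppose first that $j>a$. By~\eqref{eq:inc}, $p_j\ge p_a$ and $w_j\le w_a$. Since $j$ is near, $w_j=r_jp_j\ge r_ap_a/2=w_a/2$, and the middle expression in~\eqref{eq:dright} gives the bound. If $j<a$, then $p_j\le p_a$ and $w_j\ge w_a$. Now $p_j=w_j/r_j\ge w_a/(2r_a)=p_a/2$, and we use the middle expression in~\eqref{eq:dleft}.

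The second half of (i) is the definition of $a$. For the first half, exchange $j\in S$ for $a$. Removing $j$ lowers $F$ by $g(j)-\frac12K(j,j)$. Adding $a$ afterwards raises it by $g(a)+\frac12K(a,a)-K(j,a)$. The net change is $g(a)-g(j)+d(j)/2$, and this is at most zero because $S$ is a maximum selection.

Finally, by~\eqref{eq:dom}, a job has a strictly higher score than any job it dominates. Together with (i) and $d(j)\ge0$, this gives (ii).
\end{proof}

\subsection{Threshold Structure of a Maximum Selection}

The score of $j$ depends on $S$ through only two numbers. Splitting the sum that defines it at $j$, we get
\begin{equation}
\label{eq:score}
g(j)=w_j\cdot p(S\cap[j-1])+p_j\cdot w(S\setminus[j-1])+\tfrac12p_jw_j+b_j .
\end{equation}
This suggests the following definition. A {\em rule} is a triple $(N,T,\lambda)$, where $T\subseteq N\subseteq[n]$ and $\lambda$ is a number. The rule {\em accepts} job $j$ at the point $(P,y)$ if either $j\in T$, or
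$$
j\notin N\quad\text{and}\quad w_jP+p_jy+\tfrac12p_jw_j+b_j>\lambda .
$$
Thus the jobs of $N$ are decided in advance, and the others by a threshold. Acceptance is {\em monotone}: a job accepted at $(P,y)$ is also accepted at $(P',y')$ whenever $P'\ge P$ and $y'\ge y$. The rule {\em describes} $S$ if, for every job $j$,
$$
j\in S\iff j\text{ is accepted at }\bigl(p(S\cap[j-1]),\,w(S\setminus[j-1])\bigr).
$$
The next theorem says that such a rule can be guessed without knowing $S$.

\begin{theorem}
\label{thm:rules}
One can compute a list of $n(10k+1)^2$ rules, in $O(n^2)$ time per rule, at least one of which describes $S$.
\end{theorem}

\begin{proof}
Let $X=p(S\cap[a-1])$ and $Y=w(S\setminus[a])$. We guess the pivot exactly, and $X$ and $Y$ approximately.

Let $X_0$ be the total processing time of the jobs before $a$ that dominate $a$, and let $Y_0$ be the total weight of the jobs after $a$ that dominate $a$. All of these jobs are in $S$, by Theorem~\ref{thm:gap}(ii). By~\eqref{eq:inc}, every other job before $a$ has processing time at most $p_a$, and every other job after $a$ has weight at most $w_a$. Therefore
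$$
X_0\le X\le X_0+kp_a,\qquad Y_0\le Y\le Y_0+kw_a .
$$
A {\em guess} consists of a job $a$ and two integers $s,t\in\{0,\dots,10k\}$. It determines $X_0$, $Y_0$ and the estimates
$$
\tilde X=X_0+sp_a/10,\qquad \tilde Y=Y_0+tw_a/10 .
$$
There are $n(10k+1)^2$ guesses. At least one is {\em correct}, in the sense that $a$ is the pivot and
\begin{equation}
\label{eq:correct}
|X-\tilde X|\le p_a/20,\qquad |Y-\tilde Y|\le w_a/20 .
\end{equation}
We show how to turn a correct guess into a rule that describes $S$. The list is obtained by running the same procedure on every guess.

Let $S(a,j)$ be the set of jobs of $S$ that lie strictly between $a$ and $j$. For every job $j$,
\begin{equation}
\label{eq:outward}
g(j)=w_jX+p_jY-\sum_{i\in S(a,j)}|p_iw_j-p_jw_i|+\tfrac12p_jw_j+b_j .
\end{equation}
To see this, note that $w_jX+p_jY$ counts $p_iw_j$ for each $i\in S$ before $a$, and $p_jw_i$ for each $i\in S$ after $a$. This amount equals $K(i,j)$ unless $i\in S(a,j)$. In that case it is the larger of the two products, and the sum in~\eqref{eq:outward} removes the excess.

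Let $\tilde g(j)$ be the right side of~\eqref{eq:outward} with $\tilde X,\tilde Y$ in place of $X,Y$. We can compute $\tilde g(j)$ in $O(n)$ time once we know $S(a,j)$. In particular, $\tilde g(a)$ is known from the guess alone. We have
\begin{equation}
\label{eq:error}
g(j)-\tilde g(j)=w_j(X-\tilde X)+p_j(Y-\tilde Y).
\end{equation}

\begin{claim}
\label{cl:far}
Let $\lambda=\tilde g(a)+p_aw_a/8$. A far job $j$ is in $S$ if and only if $g(j)>\lambda$.
\end{claim}

\begin{proof}
By~\eqref{eq:correct} and~\eqref{eq:error}, $|g(a)-\tilde g(a)|\le p_aw_a/10$. Hence $g(a)<\lambda<g(a)+p_aw_a/4$. The claim now follows from parts (i) and (iii) of Theorem~\ref{thm:gap}.
\end{proof}

\begin{claim}
\label{cl:near}
Let $j\ne a$ be near. Given a correct guess and the set $S(a,j)$, we can decide in $O(n)$ time whether $j\in S$.
\end{claim}

\begin{proof}
If one of $j$ and $a$ dominates the other, Theorem~\ref{thm:gap}(ii) decides.

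Next suppose that $(p_j,w_j)=(p_a,w_a)$. Then $g(j)-g(a)=b_j-b_a$. By Theorem~\ref{thm:gap}(i), we have $j\in S$ if $b_j>b_a$, and $j\notin S$ if $b_j<b_a$. If $b_j=b_a$, our tie-breaking conventions for $S$ and $a$ give $j\in S$ exactly when $j<a$.

In the remaining case, $j$ is incomparable with $a$, and
$$
D=w_a|p_j-p_a|+p_a|w_j-w_a|>0 .
$$
Theorem~\ref{thm:gap}(iv) gives $d(j)\ge D/2>0$. Subtracting~\eqref{eq:error} for $a$ from~\eqref{eq:error} for $j$, we get
\begin{align*}
\bigl|\bigl(g(j)-g(a)\bigr)-\bigl(\tilde g(j)-\tilde g(a)\bigr)\bigr|
&=\bigl|(w_j-w_a)(X-\tilde X)+(p_j-p_a)(Y-\tilde Y)\bigr|\\
&\le D/20\;\le\;d(j)/10 .
\end{align*}
By Theorem~\ref{thm:gap}(i), the difference $\tilde g(j)-\tilde g(a)$ is therefore at least $4d(j)/10$ if $j\in S$, and at most $d(j)/10$ if $j\notin S$. We compare it with $d(j)/4$.
\end{proof}

Let $N$ be the interval of near jobs. We know that $a\notin S$. Starting from $a$ and moving outward in each direction, Claim~\ref{cl:near} determines $T=S\cap N$ one job at a time, in $O(n^2)$ time overall. By Claim~\ref{cl:far} and~\eqref{eq:score}, the rule $(N,T,\lambda)$ describes $S$.
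\end{proof}

\subsection{Monotonicity of Minimum Selections}

We now turn to minimization. For $y\ge0$ let $F_y(A)=F(A)+y\,p(A)$. For $0\le c\le j\le n$, define
$$
E_{j,c}(y)=\min\{F_y(A):A\subseteq[j],\ |A|=c\}.
$$
This is a concave, piecewise linear function on $[0,\infty)$.

\begin{theorem}
\label{thm:chain}
The function $E_{j,c}$ has at most $c(j-c)+1$ linear pieces.
\end{theorem}

\begin{proof}
Call a set {\em optimal at $y$} if it attains $E_{j,c}(y)$. Let $0\le y<y'$, and let $A\ne B$ be optimal at $y$ and $y'$ respectively. Write
$$
A\setminus B=\{s_1<\dots<s_m\},\qquad B\setminus A=\{t_1<\dots<t_m\}.
$$
If $s_\alpha$ dominated $t_\alpha$, then by~\eqref{eq:dom} exchanging $s_\alpha$ for $t_\alpha$ would strictly decrease $F_y(A)$. In the same way, the optimality of $B$ shows that $t_\alpha$ does not dominate $s_\alpha$. So the two jobs are incomparable. Setting $u_\alpha=\min\{s_\alpha,t_\alpha\}$ and $v_\alpha=\max\{s_\alpha,t_\alpha\}$, we get from~\eqref{eq:inc} that
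\begin{equation}
\label{eq:uv}
p_{u_\alpha}\le p_{v_\alpha},\qquad w_{u_\alpha}\ge w_{v_\alpha}.
\end{equation}
Let $U=(A\cap B)\cup\{u_1,\dots,u_m\}$ and $V=(A\cap B)\cup\{v_1,\dots,v_m\}$. Both are subsets of $[j]$ of size $c$.

\begin{claim}
\label{cl:uncross}
$F(U)+F(V)\le F(A)+F(B)$.
\end{claim}

\begin{proof}
The surcharges, the terms $K(i,i)$, and all terms involving a job of $A\cap B$ are the same on both sides. For each $\alpha<\beta$, it remains to compare $K(u_\alpha,u_\beta)+K(v_\alpha,v_\beta)$ with $K(s_\alpha,s_\beta)+K(t_\alpha,t_\beta)$. If $u_\alpha$ and $u_\beta$ both lie in $A$ or both lie in $B$, these are the same two terms.

Otherwise $v_\alpha$ and $u_\beta$ lie in the same one of the two sets, so $u_\alpha<v_\alpha<u_\beta<v_\beta$. The second sum is then $K(u_\alpha,v_\beta)+K(v_\alpha,u_\beta)$, and it exceeds the first by
$$
p_{u_\alpha}w_{v_\beta}+p_{v_\alpha}w_{u_\beta}-p_{u_\alpha}w_{u_\beta}-p_{v_\alpha}w_{v_\beta}
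=(p_{v_\alpha}-p_{u_\alpha})(w_{u_\beta}-w_{v_\beta}).
$$
This is nonnegative by~\eqref{eq:uv}.
\end{proof}

We have $p(U)+p(V)=p(A)+p(B)$, and $p(U)\le p(B)$ by~\eqref{eq:uv}. So Claim~\ref{cl:uncross} gives
$$
F_y(V)+F_{y'}(U)\le F_y(A)+F_{y'}(B)-(y'-y)\bigl(p(B)-p(U)\bigr)\le F_y(A)+F_{y'}(B).
$$
Since $F_{y'}(U)\ge F_{y'}(B)$, the set $V$ is also optimal at $y$.

Now suppose that $A$ has the largest sum of indices among the sets optimal at $y$. Since $v_\alpha\ge s_\alpha$ for all $\alpha$, we must have $v_\alpha=s_\alpha$, that is, $t_\alpha<s_\alpha$, for all $\alpha$. Hence $B$ has a strictly smaller index sum than $A$.

Pick a point in the interior of each piece of $E_{j,c}$, and at each point pick an optimal set of largest index sum. These sets are distinct, because the total processing time of each equals the slope of its piece. Their index sums therefore decrease strictly from left to right. The index sum of a $c$-element subset of $[j]$ takes only $c(j-c)+1$ values, and the theorem follows.
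\end{proof}

\section{Computing the Optimal Selections}
\label{sec:alg}

We begin with minimization, where we can afford to compute the envelopes in full. We then give the algorithm for the adversary, which uses a rule to thin them out. Both rely on the standard fact that the envelope of a set of lines sorted by slope can be found in linear time by one scan with a stack.

\subsection{Minimum Selection by Dynamic Programming}

A subset of $[j]$ either omits job $j$ or ends with it. By~\eqref{eq:split},
$$
E_{j,c}(y)=\min\bigl\{E_{j-1,c}(y),\ \ E_{j-1,c-1}(y+w_j)+p_j(y+w_j)+b_j\bigr\}.
$$
Here $E_{j,0}=0$, and the first term is absent when $c=j$. We store each function as a list of lines sorted by slope. One step of the recurrence merges two lists and takes the lower envelope, in time linear in their lengths. Each line keeps a pointer to the line it came from, so that the corresponding set can be recovered.

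The value we want is $E_{n,k}(0)$. There are $O(nk)$ functions with $c\le k$, and by Theorem~\ref{thm:chain} each has $O(nk)$ pieces. We have proved the following.

\begin{theorem}
\label{thm:min}
For any consistent surcharges, a minimum selection of $k$ out of $n$ jobs can be found in $O(n^2k^2)$ time.
\end{theorem}

\subsection{Maximum Selection by Threshold Rules}

Fix any rule. For $0\le j\le n$ and $0\le c\le k$ we build a list $L(j,c)$ of {\em states}. Each state is a pair $(P,V)=(p(A),F(A))$ for some set $A\subseteq[j]$ of size $c$, which we can recover through pointers. Let $\Omega=w([n])$. The {\em range} of a state $(P,V)$ in a list is
$$
\{y\in[0,\Omega]:\ V+yP\ge V'+yP'\text{ for all }(P',V')\text{ in the list}\}.
$$
It is either empty or a closed interval, possibly a single point. To {\em prune} a list, we keep one copy of each state whose range is nonempty. This does not change the ranges of the states that remain. After pruning, different states have different values of $P$.

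We start with $L(0,0)=\{(0,0)\}$ and all other lists empty. For $j=1,\dots,n$, we process each state $(P,V)$ of each list $L(j-1,c)$ as follows, where $[y^-,y^+]$ is its range:
\begin{itemize}
\item If $c<k$ and the rule accepts $j$ at $(P,y^+)$, put $\bigl(P+p_j,\ V+w_j(P+p_j)+b_j\bigr)$ in $L(j,c+1)$.
\item If the rule does not accept $j$ at $(P,y^-)$, put $(P,V)$ in $L(j,c)$.
\end{itemize}
We then prune all the lists $L(j,c)$. At the end we report the state of largest $V$ in $L(n,k)$, if that list is nonempty.

\begin{claim}
\label{cl:size}
For every rule and every $j$, the lists $L(j,0),\dots,L(j,k)$ hold at most $1+jk$ states in total.
\end{claim}

\begin{proof}
We show that at most one state of $L(j-1,c)$ has two successors. Suppose that $(P,V)$ and $(P',V')$ both do, with $P<P'$. Let $y$ be the right endpoint of the range of the first, and $y'$ the left endpoint of the range of the second. Then $j$ is accepted at $(P,y)$ and is not accepted at $(P',y')$.

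By the definition of a range, $V+yP\ge V'+yP'$ and $V'+y'P'\ge V+y'P$. Adding these gives $(y'-y)(P'-P)\ge0$, so $y'\ge y$. This contradicts the monotonicity of acceptance.

Only the $k$ lists with $c<k$ can contain a state with two successors, and pruning adds nothing. So the total grows by at most $k$ in each step.
\end{proof}

\begin{claim}
\label{cl:survive}
If the rule describes a maximum selection $S$, then the reported state has $V=F(S)$.
\end{claim}

\begin{proof}
Let $S_j=S\cap[j]$ and $y_j=w(S\setminus[j])$. We show by induction on $j$ that $L(j,|S_j|)$ contains the pair $(p(S_j),F(S_j))$, and that $y_j$ lies in its range. This is clear for $j=0$.

Assume it for $j-1$. Let $P=p(S_{j-1})$, and let $[y^-,y^+]$ be the range of this state, so that $y^-\le y_{j-1}\le y^+$. If $j\in S$, then $|S_{j-1}|<k$, and the rule accepts $j$ at $(P,y_{j-1})$ and hence at $(P,y^+)$. If $j\notin S$, the rule does not accept $j$ at $(P,y_{j-1})$, and hence does not accept it at $(P,y^-)$. In both cases $(p(S_j),F(S_j))$ is put in $L(j,|S_j|)$.

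Every state put in that list comes from a set $A\subseteq[j]$ with $|A|=|S_j|$. The set $A\cup(S\setminus[j])$ is a selection, so its value is at most $F(S)$. By~\eqref{eq:split}, this says that
$$
F(A)+y_j\,p(A)\le F(S_j)+y_j\,p(S_j).
$$
Thus $y_j$ is in the range of $(p(S_j),F(S_j))$, and this pair survives pruning.

Taking $j=n$, the list $L(n,k)$ contains a state with $V=F(S)$. All of its states come from selections, so none has a larger value.
\end{proof}

Each of the two transitions preserves the order of the states by $P$. So $L(j,c)$ is obtained by merging two sorted lists, and it can be pruned, and its ranges computed, in linear time. By Claim~\ref{cl:size}, each step takes $O(nk)$ time, and one rule takes $O(n^2k)$ time.

We run this procedure for each of the $O(nk^2)$ rules of Theorem~\ref{thm:rules}, and return the best set found. Every reported state comes from a selection. By Claim~\ref{cl:survive}, at least one comes from a maximum selection. This is our main result.

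\begin{theorem}
\label{thm:max}
For any consistent surcharges, a maximum selection of $k$ out of $n$ jobs can be found in $O(n^3k^3)$ time. In particular, adversarial job selection for total weighted completion time on one machine is solvable in strongly polynomial time.
\end{theorem}

\subsection{Scheduling with Rejection}

Suppose that each job has a rejection penalty $e_j$, and that at most $m\ge1$ jobs may be rejected. The goal is to minimize the weighted completion time of the accepted jobs plus the penalties of the others. Taking $m=n$ gives the problem of~\cite{Engels}, and general $m$ gives that of~\cite{MW}.

\begin{theorem}
If there are no two jobs $i,j$ with $p_i>p_j$, $w_i>w_j$ and $e_i>e_j$, then an optimal schedule with at most $m$ rejections can be found in $O(n^2m^2)$ time.
\end{theorem}

\begin{proof}
Set $b_j=-e_j$. The hypothesis says exactly that these surcharges are consistent. Accepting the set $S$ costs $F(S)+\sum_je_j$, so we need the smallest value of $E_{n,c}(0)$ over $c\ge n-m$. The recurrence for these values involves only the $O(nm)$ functions $E_{j,c}$ with $j-c\le m$. By Theorem~\ref{thm:chain}, each has $O(nm)$ pieces.
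\end{proof}

The hypothesis holds if all weights are equal or all processing times are equal, which are the cases from~\cite{Engels} mentioned earlier. It also holds for arbitrary weights and processing times with a common penalty, and for arbitrary penalties when longer jobs are never heavier. It cannot simply be dropped, since the unrestricted problem is NP-hard~\cite{Engels}.

\section{Concluding Remarks}
\label{sec:concl}

Choosing $k$ jobs for Smith's rule is polynomial whether the chooser wants the schedule to be expensive or cheap, although optimal sets are not nested in either case. For the adversary, the reason is that a fixed threshold cuts each envelope only once. For the minimizer, it is that the optimal sets along an envelope form a chain.

The results apply outside scheduling as well. Given positive rationals $z_1\le\dots\le z_n$, set $p_j=z_j$ and $w_j=1/z_j$. Then $K(i,j)=e^{-|x_i-x_j|}$, where $x_j=\ln z_j$. No job dominates another, so all surcharges are consistent. Theorems~\ref{thm:min} and~\ref{thm:max} therefore optimize the total interaction among $k$ of these points plus an arbitrary linear term. This includes densest $k$-subgraph and minimum and maximum bisection for points on a line with exponentially decaying edge weights.

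Several questions remain. We do not know the complexity of maximum selection when the surcharges are not consistent. The dynamic program for a single rule still works in that case, but our construction of a short list of rules does not. We also do not know whether minimization stays polynomial with two distinct rejection penalties. Finally, the rules in our list are closely related to one another, and sharing work among them might reduce the $O(n^3k^3)$ bound considerably.

\end{document}
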